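\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\begin{center}{\Large First order sentences about random graphs:\\ all quantifier prefixes with infinite spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{center}
{\bf Abstract}
\end{center}

The spectrum of a first order sentence consists of those $\alpha$ for which its probability in $G(n,n^{-\alpha})$ tends neither to $0$ nor to $1$. Matushkin and Zhukovskii proved that an infinite spectrum requires three quantifier alternations. We prove that a quantifier prefix admits a sentence with an infinite spectrum if and only if it contains one of $\exists\exists\forall\exists\forall$, $\exists\forall\exists\forall\exists$, $\exists\forall\exists\exists\exists\forall$, $\exists\forall\exists\exists\forall\forall$, or one of their duals, as a subsequence. In particular, the least number of quantifiers in a prenex sentence with an infinite spectrum is $5$, which answers their question. We also prove that, for every $c$, the limit points of spectra of sentences with prefixes $\exists^*\forall^*\exists^*\forall^c$ are exactly the fractions in $(0,1)$ with numerator at most $c$.

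\section{Previous results on infinite spectra}
\label{previous}

We study first order sentences with the relations $\sim$ (adjacency) and $=$ on the binomial random graph $G(n,p)$. An event holds {\it a.a.s.} if its probability tends to $1$ as $n\to\infty$. The {\it spectrum} $S(\phi)$ of a sentence $\phi$ is the set of those $\alpha>0$ for which ${\sf P}(G(n,n^{-\alpha})\models\phi)$ tends neither to $0$ nor to $1$. Negation does not change the spectrum, and the spectrum of a Boolean combination of sentences lies in the union of their spectra.

In 1988, Shelah and Spencer~\cite{ShSp} showed that every spectrum consists of rational numbers. Spencer~\cite{Sp_game} showed that every spectrum is bounded away from $0$. For sentences of quantifier depth $q\geq3$, the exact lower bound $1/(q-2)$ was found by Zhukovskii in 2012~\cite{Zh_law}. Only finitely many points of a spectrum exceed $1$ (see~\cite{ZhOs}). Thus, for every $\phi$ there is $\varepsilon>0$ such that
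\begin{equation}
S(\phi)\setminus[\varepsilon,1)\quad\text{is finite.}
\label{ends}
\end{equation}
Nevertheless, a spectrum may be infinite. In 1990, Spencer~\cite{Sp_inf} gave an example of quantifier depth $14$. The depth was lowered by Spencer and Zhukovskii~\cite{SpZh}, and then to $5$ by Zhukovskii~\cite{Zh_inf}. Depth $4$ is not enough: Matushkin and Zhukovskii~\cite{MZ} excluded all limit points other than $1/2$ and $3/5$, Yarovikov~\cite{Ya} excluded $1/2$, and Yarovikov and Zhukovskii~\cite{YZ} excluded $3/5$.

Our starting point is the main theorem of~\cite{MZ} (see also~\cite{Zh_alt}).

\begin{theorem}[Matushkin, Zhukovskii]
Every sentence with at most two quantifier alternations has a finite spectrum. Some sentence with three alternations has an infinite spectrum.
\label{MZ_theorem}
\end{theorem}

The prenex example in~\cite{MZ} has the prefix $\exists^4\forall^2\exists\forall$, and the same paper shows that prenex sentences with four quantifiers have finite spectra. The following questions remain.
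\begin{enumerate}
\item Which quantifier prefixes admit a sentence with an infinite spectrum?
\item Is the least length of such a prefix $5$, $6$, $7$ or $8$?
\item Where can a spectrum accumulate if three blocks of quantifiers are followed by a fourth block of a given length $c$?
\end{enumerate}
The second question comes from~\cite{MZ}. The results on quantifier depth do not settle it, since passing to a prenex form may increase the depth.

We answer all three questions. In Section~\ref{prefixes} (Theorem~\ref{classification}) we prove that, up to exchanging $\exists$ and $\forall$, the minimal prefixes admitting an infinite spectrum are
\begin{equation}
\exists\exists\forall\exists\forall,\qquad
\exists\forall\exists\forall\exists,\qquad
\exists\forall\exists\exists\exists\forall,\qquad
\exists\forall\exists\exists\forall\forall.
\label{four_words}
\end{equation}
So the answer to the second question is $5$, while the prefixes $\exists\forall^a\exists\forall^c$ and $\exists\forall^a\exists\exists\forall$ give only finite spectra, although they have three alternations and arbitrary length. The classification is the same without equality, and it extends to non-prenex sentences. In Section~\ref{three} (Theorem~\ref{limit_points}) we prove that the limit points in the third question are exactly the fractions in $(0,1)$ with numerator at most $c$. The case $c=0$ is the finiteness statement of Theorem~\ref{MZ_theorem}, which we do not use. Sections~\ref{extensions} and~\ref{logic} contain the probabilistic and the logical tools.

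\section{Extensions and closed sets}
\label{extensions}

Fix $\alpha\in(0,1)$. For a graph $G$ with $v(G)$ vertices and $e(G)$ edges, set $f_\alpha(G)=v(G)-\alpha e(G)$. The subgraph induced on $A$ is denoted by $G|_A$. For disjoint $A,B\subseteq V(G)$, set
$$
e(B/A)=e(G|_{A\cup B})-e(G|_A),\qquad f_\alpha(B/A)=|B|-\alpha e(B/A).
$$
We omit the index $\alpha$ when it is clear. For pairwise disjoint $A,B_1,B_2$,
\begin{equation}
f(B_1\cup B_2/A)=f(B_1/A)+f(B_2/A\cup B_1),\qquad f(B_2/A)\geq f(B_2/A\cup B_1).
\label{additive}
\end{equation}
A set $A$ is {\it $t$-closed} in $G$ if $f(B/A)>0$ for all $B\subseteq V(G)\setminus A$ with $1\leq|B|\leq t$. A graph $W$ is {\it safe over} $A\subseteq V(W)$ if $f(B/A)>0$ for all non-empty $B\subseteq V(W)\setminus A$. A non-empty set $B$ disjoint from $A$ is {\it rigid over} $A$ if $f((B\setminus S)/A\cup S)<0$ for all $S\subsetneq B$.

We use the generic extension theorem of Shelah and Spencer~\cite{ShSp}. See~\cite{AS} for an exposition, and~\cite{SpZh} and~\cite[Section 2]{YZ} for statements that include rational $\alpha$.

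\begin{theorem}
Let $t\geq0$, and let $W$ be safe over a possibly empty set $A$. A.a.s. every injective map from $A$ to the vertices of $G(n,n^{-\alpha})$ extends to an injective map $\pi$ defined on $V(W)$ such that
\begin{itemize}
\item two vertices of $W$, not both in $A$, are adjacent if and only if their images are;
\item if $B$ is rigid over $\pi(V(W))$ and $|B|\leq t$, then there are no edges between $B$ and $\pi(V(W)\setminus A)$.
\end{itemize}
\label{generic}
\end{theorem}

Let $\QQ_t$ be the set of fractions in $(0,1)$ with numerator at most $t$; in particular, $\QQ_0=\varnothing$. We call the connected components of $(0,1)\setminus\QQ_t$ {\it $t$-intervals}. For $\varepsilon>0$, the set $[\varepsilon,1)$ contains finitely many points of $\QQ_t$ and meets finitely many $t$-intervals. If $1\leq|B|\leq t$, then $f_\alpha(B/A)$ is non-zero and has a constant sign as $\alpha$ runs over a $t$-interval. Hence $j$-closedness for $j\leq t$, and safety of extensions by at most $t$ vertices, mean the same for all $\alpha$ in a $t$-interval.

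The next lemma collects standard facts. Property G3 is a form of the finite closure lemma of~\cite{ShSp}.

\begin{lemma}
Let $\alpha\in(0,1)\setminus\QQ_t$. There is an integer $\lambda=\lambda(\alpha,t)\geq1$ such that, for every $K$, a.a.s. the graph $G=G(n,n^{-\alpha})$ has the following properties.
\begin{itemize}
\item[{\rm G1}] Every subgraph $F$ with $v(F)\leq K$ has $f(F)\geq0$. Moreover, there is a vertex $x$ such that $f(B/\{x\})\geq0$ for all $B\not\ni x$ with $|B|\leq K$.
\item[{\rm G2}] Let $A\subseteq V(G)$, and let $W$ be a graph with $W|_A=G|_A$ and $v(W)\leq K$ which is safe over $A$. Then the identity on $A$ extends to an isomorphism of $W$ onto an induced subgraph $G|_{A^*}$ such that, for each $j\leq t$, if $A$ is $j$-closed in $G$, then so is $A^*$.
\item[{\rm G3}] Every set $U$ of at most $K$ vertices lies in a $t$-closed set of at most $\lambda|U|$ vertices. In particular, $\varnothing$ is $t$-closed.
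\end{itemize}
\label{typical}
\end{lemma}

\begin{proof}
Both parts of G1 follow from the first moment method, with $x$ a fixed vertex.

For G2, apply Theorem~\ref{generic} to the finitely many isomorphism types of pairs $(W,A)$. Suppose that $A^*=\pi(V(W))$ is not $j$-closed. Take an inclusion-minimal non-empty $B$ with $|B|\leq j$ and $f(B/A^*)\leq0$. The inequality is strict since $\alpha\notin\QQ_t$. By minimality and~(\ref{additive}), $B$ is rigid over $A^*$. So $B$ has no edges to $A^*\setminus A$, and $f(B/A)=f(B/A^*)<0$. Thus $A$ is not $j$-closed.

Property G3 is trivial for $t=0$. Otherwise, let $\eta$ be the least positive value of $\alpha s-r$ over integers $s$ and $1\leq r\leq t$. Start from $U$ and, while the current set is not $t$-closed, add to it a set $B$ that witnesses this. After $j$ steps we have at most $|U|+jt$ vertices, and they induce a graph with $f\leq|U|-j\eta$. By G1 with a larger constant in place of $K$, a.a.s. every such process makes at most $|U|/\eta$ steps. Take $\lambda=\lceil1+t/\eta\rceil$.
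\end{proof}

We call a graph with the properties G1--G3 {\it $(\alpha,t,K)$-typical}. To show that a number belongs to a spectrum, we use the following variant of~\cite[Lemma 1]{Zh_inf}.

\begin{lemma}
Let $\alpha\in(0,1)$. Let $M$ be a graph, possibly with no vertices, such that $f(M)=0$ and $f(F)\geq0$ for all subgraphs $F$ of $M$. For every $K$, with probability bounded away from $0$ as $n\to\infty$, the graph $G(n,n^{-\alpha})$ contains an induced copy of $M$ whose vertex set is $K$-closed.
\label{closed_copy}
\end{lemma}

\begin{proof}
Set $p=n^{-\alpha}$. Let $X$ count the injective maps from $V(M)$ to the random graph that are isomorphisms onto an induced subgraph with a $K$-closed vertex set. Fix an injective map with image $A$. It is an isomorphism onto the subgraph induced on $A$ with probability $(1-o(1))p^{e(M)}$.

The set $A$ is $K$-closed if and only if none of the following edge sets $E$ is present: for some $B$ disjoint from $A$ with $1\leq|B|\leq K$, the set $E$ consists of at least $|B|/\alpha$ pairs that lie in $A\cup B$ and meet $B$. This event is independent of the pairs inside $A$. Since $p^{|E|}\leq n^{-|B|}$, each $p^{|E|}$ is $o(1)$, and their sum is $O(1)$. By the Harris inequality (see~\cite{AS}), $A$ is $K$-closed with probability at least $\prod_E(1-p^{|E|})=\Omega(1)$. Hence ${\sf E}X=\Omega(n^{f(M)})=\Omega(1)$.

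Classifying pairs of copies of $M$ by their intersection $F$, we get ${\sf E}X^2=O(\sum_{F\subseteq M}n^{2f(M)-f(F)})=O(1)$. So ${\sf P}(X>0)\geq({\sf E}X)^2/{\sf E}X^2=\Omega(1)$.
\end{proof}

\section{Logical preliminaries}
\label{logic}

\subsection{Classes $\F(Q)$ and normal forms}

As in~\cite{MZ}, we assume that negations are applied to quantifier-free formulas only. For a word $Q$ in the letters $\exists,\forall$, let $\F(Q)$ be the set of formulas in which every chain of nested quantifiers, read from the outside, is a subsequence of $Q$. In the terminology of~\cite{MZ}, these chains are the paths of the nesting forest that start in a root. The class $\F(Q)$ contains all prenex formulas with the prefix $Q$. The {\it dual} of $Q$ is obtained by exchanging $\exists$ and $\forall$.

A {\it positive combination} of formulas is built from them with $\wedge$ and $\vee$. The letter $\theta$ always denotes a quantifier-free formula, and bold letters denote tuples. A formula is {\it $c$-universal} if it is a positive combination of formulas $\forall u_1\ldots\forall u_c\,\theta$.

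\begin{lemma}
\begin{itemize}
\item[{\rm(a)}] For $c\in\{0,1\}$, every sentence in $\F(\exists^k\forall^a\exists^b\forall^c)$ is equivalent to a sentence $\exists\x\forall\y\exists\z\,\kappa$ with $c$-universal $\kappa$.
\item[{\rm(b)}] Every sentence in $\F(\exists\forall^a\exists\forall^c)$ is equivalent to a positive combination of sentences $\exists x\forall\y\,\sigma$, where $\sigma$ is a positive combination of formulas
\begin{equation}
\exists z\forall\bu\,\theta.
\label{form_one}
\end{equation}
\item[{\rm(c)}] Every sentence in $\F(\exists\forall^a\exists\exists\forall)$ is equivalent to a positive combination of sentences $\exists x\forall\y\,\sigma$, where $\sigma$ is a positive combination of formulas
\begin{equation}
\exists z\bigwedge_{i=1}^k\exists v_i\forall u\,\theta_i,\qquad k\geq1.
\label{form_two}
\end{equation}
\end{itemize}
\label{normal}
\end{lemma}

\begin{proof}
Let ${\sf q}$ be a quantifier. After adding dummy quantifiers, every formula in $\F({\sf q}Q)$ becomes a positive combination of formulas ${\sf q}v\,\psi$ with $\psi\in\F(Q)$. Also, if a class of formulas $\mathcal{C}$ is closed under $\wedge$, $\vee$ and renaming of variables, then the formulas equivalent to ${\sf q}v_1\ldots{\sf q}v_m\,\psi$, with $m\geq0$ and $\psi\in\mathcal{C}$, form a class closed under $\wedge$, $\vee$ and ${\sf q}$. Applying these two observations to the blocks of quantifiers from right to left gives (a) and (b).

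For (c), recall that $\forall$ distributes over $\wedge$ and $\exists$ distributes over $\vee$. Using disjunctive normal forms, we see in turn that a formula in $\F(\forall)$ is equivalent to a disjunction of formulas $\forall u\,\theta$, a formula in $\F(\exists\forall)$ to a positive combination of formulas $\exists v\forall u\,\theta$, and a formula in $\F(\exists\exists\forall)$ to a positive combination of formulas~(\ref{form_two}). The first two blocks are treated as in (b).
\end{proof}

\subsection{Transfer of formulas between two graphs}

In this subsection, $t\geq1$, and $\alpha,\beta$ lie in the same $t$-interval, in either order. The graph $G$ is $(\alpha,t,K)$-typical, and $H$ is $(\beta,t,K)$-typical. We are given an isomorphism $\pi:G|_A\to H|_{A'}$, where $|A|+2t\leq K$, and a tuple $\ba$ of vertices of $A$.

\begin{lemma}
Let $b,c\leq t$, and let $\sigma=\exists z_1\ldots\exists z_b\,\kappa$ with $c$-universal $\kappa$. If $A$ is $b$-closed in $G$ and $A'$ is $c$-closed in $H$, then $G\models\sigma(\ba)$ implies $H\models\sigma(\pi\ba)$.
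\label{transfer}
\end{lemma}

\begin{proof}
Let $G\models\kappa(\ba,\z)$, and let $C$ consist of $A$ and the vertices of $\z$. The graph $G|_C$ is safe over $A$. By G2 in $H$, we can extend $\pi$ to an isomorphism $G|_C\to H|_{C'}$ with $C'$ $c$-closed. Any $c$-tuple $\bu'$ in $H$ then gives a safe extension of $C'$. By G2 in $G$, there is a tuple $\bu$ such that $(\ba,\z,\bu)$ and $(\pi\ba,\pi\z,\bu')$ satisfy the same quantifier-free formulas. So each formula $\forall u_1\ldots\forall u_c\,\theta$ that holds for $(\ba,\z)$ in $G$ holds for $(\pi\ba,\pi\z)$ in $H$, and the same is true of $\kappa$.
\end{proof}

It will be important that the condition on $A'$ does not involve $b$.

For $x\in A$, we say that $A$ is {\it $t$-closed away from $x$} if there is $P\subseteq V(G)\setminus A$ such that $A\cup P$ is $t$-closed and there are no edges between $P$ and $A\setminus\{x\}$. The next lemma shows that the set $P$ does not help to satisfy the formulas~(\ref{form_one}) and~(\ref{form_two}).

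\begin{lemma}
Let $A$ be $t$-closed away from $x$ in $G$, and let $A'$ be $t$-closed in $H$. Then $G\models\sigma(\ba)$ implies $H\models\sigma(\pi\ba)$ in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] $\sigma$ has the form~{\rm(\ref{form_one})}, and $|\bu|\leq t$;
\item[{\rm(b)}] $\sigma$ has the form~{\rm(\ref{form_two})}, $k+1\leq t$, and $\alpha<\frac{k+1}{2k+1}$.
\end{itemize}
\label{pendant}
\end{lemma}

\begin{proof}
(a) A vertex of $P$ has at most one neighbor in $A$, and $\alpha<1$. A vertex $v\notin A\cup P$ satisfies $f(\{v\}/A)\geq f(\{v\}/A\cup P)>0$. So $A$ is $1$-closed, and Lemma~\ref{transfer} applies.

\medskip
(b) Fix vertices $z,v_1,\ldots,v_k$ such that $G\models\forall u\,\theta_i(\ba,z,v_i,u)$ for all $i$. They need not form a safe extension of $A$. We will merge some of them and delete some edges to obtain one.

Set $C=A\cup\{z\}$. Let $N$ be the set of vertices in $P\setminus C$ that have more than $1/\alpha$ neighbors in $C$. The only possible neighbors in $C$ of a vertex of $P$ are $x$ and $z$. Therefore, if $N\neq\varnothing$, then $\alpha>1/2$, and every vertex of $N$ has the same neighborhood $\{x,z\}$ in $C$.

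If some of the $v_i$ lie in $N$, choose one of them and call it $w$. Set $v_i^*=w$ if $v_i\in N$, and $v_i^*=v_i$ otherwise. Let $L$ be the set of those $v_i$ that lie in $P\setminus(C\cup N)$. Let $W$ be obtained from the subgraph of $G$ induced on $C\cup\{v_1^*,\ldots,v_k^*\}$ by deleting
\begin{itemize}
\item all edges inside $L$;
\item if $w$ is defined, each edge $vw$ such that $v\in L$ and $v$ is not adjacent to all vertices of $N$.
\end{itemize}
No deleted edge meets $C$.

{\bf The graph $W$ is safe over $A$.} List the vertices of $V(W)\cap P$ as follows: $z$ (if $z\in P$), then $w$ (if it is defined), then $L$. In $W$, each of them has at most two neighbors among $A$ and its predecessors. Indeed, the candidates are $x,z,w$, and when $w$ is defined, a vertex of $L$ has at most one neighbor in $C$. Let $\varnothing\neq S\subseteq V(W)\cap P$. The first vertex of $S$ has at most one neighbor in $A$, so $e(S/A)\leq2|S|-1$ in $W$. As $|S|\leq k+1$ and $\alpha<\frac{k+1}{2k+1}$, we get $f(S/A)>0$. The vertices of $W$ outside $A\cup P$ number at most $t$, and $A\cup P$ is $t$-closed. Now~(\ref{additive}) gives $f(B/A)>0$ in $W$ for every non-empty $B\subseteq V(W)\setminus A$.

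By G2, we can extend $\pi$ to an isomorphism of $W$ onto an induced subgraph of $H$ with a $1$-closed vertex set.

{\bf The images are witnesses for $\sigma$.} Fix $i$. The map that equals $\pi$ on $C$ and sends $v_i$ to $\pi v_i^*$ is an isomorphism between induced subgraphs of $G$ and $H$. It suffices to find, for each $u'\in V(H)$, a vertex $u\in V(G)$ such that this map remains an isomorphism after adding $u\mapsto u'$. This will give $H\models\forall u\,\theta_i(\pi\ba,\pi z,\pi v_i^*,u)$.

If $u'\in\pi(C\cup\{v_i^*\})$, there is nothing to prove. If $u'$ is outside this set and has fewer than $1/\alpha$ neighbors in it, then $u$ exists by G2 in $G$. This covers all $u'\notin\pi(V(W))$. So we may assume that $u'=\pi u_0$, where $u_0\in V(W)\setminus(C\cup\{v_i^*\})$ has, in the graph $W$, more than $1/\alpha$ neighbors in $C\cup\{v_i^*\}$.

{\it Case 1: $v_i\notin N$.} Then $v_i^*=v_i$. If $u_0v_i$ is not a deleted edge, take $u=u_0$. Otherwise $u_0\in P$, and $u_0$ has more than $1/\alpha$ neighbors in $C$. Hence $u_0=w$ and $v_i\in L$. Since the edge $v_iw$ was deleted, some vertex of $N$ is not adjacent to $v_i$. Take this vertex as $u$.

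{\it Case 2: $v_i\in N$.} Then $v_i^*=w$, $\alpha>1/2$, and $u_0$ has in $W$ at least two neighbors in $C\cup\{w\}$. We claim that $u=u_0$ works. If $u_0\in P$, then $u_0\in L$, so $u_0$ has at most one neighbor in $C$. Thus $u_0w$ is an edge of $W$, and so $u_0$ is adjacent in $G$ to all vertices of $N$, including $v_i$. If $u_0\notin P$, then $u_0$ is outside the $1$-closed set $A\cup P$ and has at most one neighbor in it. This forces $z\notin A\cup P$. Then $z$ also has at most one neighbor in $A\cup P$, so $N=\{w\}$ and $v_i=w$. As no edge at $u_0$ was deleted, the claim follows.
\end{proof}

\section{Spectra of formulas with three alternations}
\label{three}

The result of this section answers the third question.

\begin{theorem}
Let $c\geq0$. A real number is a limit point of the spectrum of some prenex sentence with a prefix of the form $\exists^k\forall^a\exists^b\forall^c$ if and only if it belongs to $\QQ_c$.
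\label{limit_points}
\end{theorem}

\subsection{No limit points outside $\QQ_c$}

The ``only if'' part follows from~(\ref{ends}) and the next lemma. The idea of copying a closed set around the witnesses of the first block comes from~\cite{MZ}. Here we copy it into a random graph with a smaller exponent, and so we need no bound on its size that is uniform in $\alpha$.

\begin{lemma}
Let $\phi=\exists\x\forall\y\exists\z\,\kappa$ be a sentence with $c$-universal $\kappa$. Let $0<\alpha_1<\alpha_2\leq1$, and suppose that $J=[\alpha_1,\alpha_2)$ is disjoint from $\QQ_c$. Then $S(\phi)\cap J$ is finite.
\label{four_blocks}
\end{lemma}

\begin{proof}
Let $a=|\y|$ and $b=|\z|$. We may assume that $a\geq1$. Let $\eta$ be the least positive value of $\alpha_1s-r$ over integers $s$ and $1\leq r\leq c$ (set $\eta=1$ if $c=0$). If $\beta\in J$, $1\leq r\leq c$ and $r-\beta s\leq0$, then $r/s\in\QQ_c$ and $r/s\leq\beta$, so $r/s<\alpha_1$. Consequently,
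\begin{equation}
\beta\in J,\quad1\leq|B|\leq c,\quad f_\beta(B/A)\leq0\quad\Longrightarrow\quad f_\beta(B/A)\leq-\eta.
\label{gap}
\end{equation}
Set $t=\max\{b,\,a+c\lceil a/\eta\rceil\}$. It suffices to show that each $t$-interval contains at most one point of $S(\phi)\cap J$.

Suppose that $\beta<\alpha$ are two such points in one $t$-interval. Set $K=\lambda(\alpha,t)|\x|+3t$. As $\alpha\in S(\phi)$, some $(\alpha,t,K)$-typical graph $G$ satisfies $\phi$. We will show that every $(\beta,t,K)$-typical graph $H$ satisfies $\phi$, which contradicts $\beta\in S(\phi)$.

Fix a witness $\x$ for $\phi$ in $G$ and a $t$-closed set $Y$ containing it, with $|Y|\leq\lambda(\alpha,t)|\x|$. By G1, every subgraph of $G|_Y$ has $f_\alpha\geq0$. Hence every subgraph with at least one vertex has $f_\beta>0$. By G2 with $A=\varnothing$, there is an isomorphism $\pi:G|_Y\to H|_{Y'}$ such that $Y'$ is $t$-closed in $H$.

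Let $\y'$ be any $a$-tuple in $H$, and let $A_0$ consist of $Y'$ and the vertices of $\y'$. While $A_j$ is not $c$-closed, let $A_{j+1}$ be its union with a set $B$ that witnesses this. By~(\ref{additive}) and~(\ref{gap}),
$$
|A_j\setminus Y'|\leq a+cj,\qquad f_\beta((A_j\setminus Y')/Y')\leq a-j\eta.
$$
The index $j=\lceil a/\eta\rceil$ cannot be reached, because $Y'$ is $t$-closed. So we obtain a $c$-closed set $A'\supseteq A_0$ with $|A'\setminus Y'|\leq t$.

The graph $H|_{A'}$ is safe over $Y'$ with respect to $\beta$, and hence with respect to $\alpha$. By G2 in $G$, we can extend $\pi$ to an isomorphism $G|_A\to H|_{A'}$, where $A$ is $t$-closed. Set $\y=\pi^{-1}\y'$. By the choice of $\x$, we have $G\models\exists\z\,\kappa(\x,\y,\z)$. Lemma~\ref{transfer} gives $H\models\exists\z\,\kappa(\pi\x,\y',\z)$. Since $\y'$ was arbitrary, $H\models\phi$.
\end{proof}

Every sentence of quantifier depth $4$ is equivalent to a Boolean combination of sentences in $\F(\exists^4\forall^4\exists^4\forall)$. By Lemmas~\ref{normal}(a) and~\ref{four_blocks}, all limit points of its spectrum lie in $\QQ_1$, and by~\cite{Zh_law} they are at least $1/2$. This gives a short proof of the known fact~\cite{MZ,YZ} that no number other than $1/2$ can be such a limit point.

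\subsection{Every point of $\QQ_c$ is a limit point}

Let $r/s\in(0,1)$ be an irreducible fraction, and set $d=s-r\geq1$. We construct a sentence with the prefix $\exists^{d+1}\forall^{d+1}\exists^r\forall^r$ whose spectrum accumulates at $r/s$. As dummy quantifiers may be added, this will finish the proof of Theorem~\ref{limit_points}.

\subsubsection{A tree and a sentence}

We use a version of the balanced rooted trees of Bukh and Conlon~\cite{BC}. Take a path on $V=\{v_1,\ldots,v_r\}$. Attach $\lfloor s/r\rfloor$ new leaves to $v_1$, and $\lfloor is/r\rfloor-\lfloor(i-1)s/r\rfloor-1$ new leaves to $v_i$ for $i\geq2$. The resulting tree $T$ has $s$ edges. Call the new leaves {\it roots}, and number them $R=\{\rho_0,\ldots,\rho_d\}$ so that $\rho_0\sim v_1$.

For $S=\{v_{i+1},\ldots,v_j\}$, the number $e(S/R)$ equals $\lfloor js/r\rfloor$ if $i=0$, and $\lfloor js/r\rfloor-\lfloor is/r\rfloor-1$ if $i>0$. It is less than $|S|s/r$ unless $S=V$. Summing over subpaths, we get $s|S|-r\,e(S/R)\geq1$ for all $\varnothing\neq S\subsetneq V$.

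For a positive integer $k$, set
$$
m=(d+1)k+1,\qquad\delta=\frac{d+1}{m},\qquad\alpha=\frac{r+\delta}{s}.
$$
Then $k\delta<1<(k+1)\delta$, and $\alpha$ decreases to $r/s$ as $k\to\infty$. Take $k$ so large that $\delta<1/s^2$ and $\alpha\notin\QQ_r$. In the tree $T$, for all $\varnothing\neq S\subsetneq V$,
\begin{equation}
f(V/R)=-\delta,\qquad f(S/R)\geq\frac1s-\delta>0,\qquad f((V\setminus S)/R\cup S)\leq-\frac1s.
\label{tree}
\end{equation}
Each root is incident to an edge, and $\alpha>\delta$. Therefore,
\begin{equation}
f(S/R')>0\quad\text{for all }\varnothing\neq S\subseteq V\text{ and }R'\subsetneq R.
\label{missing_root}
\end{equation}

Let the quantifier-free formula $\tau(x_0,\ldots,x_d;z_1,\ldots,z_r)$ say that its arguments are distinct and that, under the map $\rho_j\mapsto x_j$, $v_i\mapsto z_i$, a pair containing some $z_i$ is adjacent exactly when the corresponding pair of $T$ is. Set
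$$
\Lambda(\x,y,\z,\bu)=\tau(z_1,y,x_2,\ldots,x_d;\bu)\wedge\bigwedge_{j=0}^d(u_1\neq x_j)\wedge\bigwedge_{i=1}^r(u_1\neq z_i),
$$
\begin{multline*}
\phi=\exists x_0\ldots\exists x_d\,\forall y_0\ldots\forall y_d\,\exists z_1\ldots\exists z_r\,\forall u_1\ldots\forall u_r\\
\Bigl[\tau(\x;\z)\wedge\bigwedge_{j=0}^d\neg\Lambda(\x,y_j,\z,\bu)\Bigr].
\end{multline*}
Given $\x$, we call a tuple $\z$ satisfying $\tau(\x;\z)$ a {\it page}, and $z_1$ its {\it head}. A copy of $T$ that witnesses $\Lambda(\x,y,\z,\bu)$ is a {\it link} from $y$ to $\z$. So $\phi$ says that, for some $\x$, no $d+1$ vertices together have links to all pages. We show that $\alpha\in S(\phi)$. Below, $K$ is a sufficiently large constant depending on $r,s,k$.

\subsubsection{The probability does not tend to $1$}

By Lemma~\ref{typical}, and by Lemma~\ref{closed_copy} for the graph with no vertices, with probability bounded away from $0$ the graph $G=G(n,n^{-\alpha})$ is $(\alpha,r,K)$-typical and $\varnothing$ is $K$-closed in it. We claim that such a graph does not satisfy $\phi$. Fix a tuple $\x$; we may assume that its vertices are distinct.

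Suppose that there are $m$ pages with distinct heads. Add them to $\x$ one at a time. The head is the only vertex of a page adjacent to $x_0$, so each page brings a new vertex. By~(\ref{tree}), each page lowers $f$ by at least $\delta$. We obtain a subgraph with $f\leq d+1-m\delta=0$, which is impossible. So the heads can be split into $d+1$ groups, each of size at most $k$.

Let $Y$ be an $r$-closed set containing $\x$, with $|Y|\leq\lambda(\alpha,r)(d+1)$. By~(\ref{tree}), all pages lie in $Y$. For one group of heads, extend $G|_Y$ by a new vertex $y$ and, for each head $z$ in the group, by a copy of $T$ with roots $z,y,x_2,\ldots,x_d$ and $r$ new vertices. This extension is safe. Indeed, a set $B$ of new vertices has $f(B/Y)\geq1-k\delta>0$ if $y\in B$, by~(\ref{tree}), and $f(B/Y)>0$ if $y\notin B\neq\varnothing$, by~(\ref{missing_root}). By G2, some vertex of $G$ has links to all pages with heads in this group. Choosing such a vertex for each group, we see that $\x$ is not a witness for $\phi$.

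\subsubsection{The probability does not tend to $0$}

Let $M$ consist of $m$ copies of $T$ with common roots $\x$ which are otherwise disjoint. Then $f(M)=d+1-m\delta=0$. By~(\ref{tree}) and~(\ref{missing_root}), all subgraphs of $M$ have $f\geq0$. By Lemma~\ref{closed_copy}, it suffices to prove $\phi$ in a graph $G$ in which $M$ is an induced subgraph and $V(M)$ is $K$-closed. We consider only the $m$ pages given by these copies of $T$. Since $m>(d+1)k$, it is enough to show that each vertex $y$ has links to at most $k$ of them.

In a link to a page $\z$, the vertex $u_1$ is a neighbor of $z_1$ that is not in $\x$ or $\z$. So $u_1\notin V(M)$. If $y\in V(M)$, then by~(\ref{tree}) the part $B$ of the link outside $M$ has $f(B/V(M))<0$, which is impossible.

Suppose that $y\notin V(M)$ has links to $k+1$ pages. Start from $M$ together with the isolated vertex $y$; this graph has $f=1$. Add the vertices and edges of the $k+1$ links, one link at a time. Call an edge {\it marked} if it joins one of the $m$ heads to a vertex outside $M$.

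If all of $u_1,\ldots,u_r$ are new at some step, then this step adds exactly one marked edge and lowers $f$ by $\delta$. Any other step that adds something lowers $f$ by at least $1/s$. This follows from~(\ref{tree}) if there is a new vertex, and from $\alpha>1/s$ otherwise. Such a step adds at most $s$ edges, and $s\delta<1/s$. Thus every step lowers $f$ by at least $\delta$ times the number of new marked edges.

At the end there are at least $k+1$ marked edges. So the set $B$ of vertices of the final graph outside $M$ satisfies $f(B/V(M))\leq1-(k+1)\delta<0$, a contradiction. Theorem~\ref{limit_points} is proved. \hfill$\Box$

\section{Spectra of formulas with a given prefix}
\label{prefixes}

Our main result answers the first two questions.

\begin{theorem}
For a word $Q$ in the letters $\exists,\forall$, the following properties are equivalent:
\begin{itemize}
\item[{\rm1)}] $Q$ contains as a subsequence one of the words
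$$
\exists\exists\forall\exists\forall,\qquad
\exists\forall\exists\forall\exists,\qquad
\exists\forall\exists\exists\exists\forall,\qquad
\exists\forall\exists\exists\forall\forall
$$
or one of their duals;
\item[{\rm2)}] some prenex sentence with the prefix $Q$ and without equality has an infinite spectrum;
\item[{\rm3)}] some sentence in $\F(Q)$ has an infinite spectrum.
\end{itemize}
\label{classification}
\end{theorem}

\begin{corollary}
The least number of quantifiers in a prenex sentence with an infinite spectrum is $5$. It is attained exactly for the prefixes $\exists\exists\forall\exists\forall$, $\exists\forall\exists\forall\exists$ and their duals.
\end{corollary}

Clearly, 2) implies 3). We prove that 1) implies 2) in Section~\ref{examples}, and that 3) implies 1) in Section~\ref{finite}.

\subsection{Four sentences with infinite spectra}
\label{examples}

We may negate sentences and add dummy quantifiers, so it suffices to treat the four words~(\ref{four_words}). We follow the scheme of~\cite{Zh_inf}: a subgraph threshold bounds the size of a definable set from above, an extension threshold bounds it from below, and the two bounds coincide. In $\phi_1$ we make them coincide by attaching a second path to each element of the set. This device appears, with longer paths, in the proof of~\cite[Theorem 2]{Zh_inf}.

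The {\it roots} are $x_1,x_2$ in $\phi_1$, and $x$ in the other sentences. Let $\far(u)$ say that $u$ is adjacent to no root; we call such a vertex {\it far}. Let $\Cl$ say that its arguments are pairwise adjacent. Set
\begin{align*}
\omega_2(y,u,z)&=(y\sim u)\wedge(u\sim z)\wedge\far(u),\\
\omega_3(y,u_1,u_2,z)&=(y\sim u_1)\wedge(u_1\sim u_2)\wedge(u_2\sim z)\wedge\far(u_1)\wedge\far(u_2).
\end{align*}
The sentences are
\begin{align*}
\phi_1={}&\exists x_1\exists x_2\forall y\exists z\forall u\,\Bigl[(x_1\nsim x_2)\\
&\quad\wedge\bigl([y\sim x_1\wedge y\sim x_2]\Rightarrow[z\sim y\wedge z\sim x_1\wedge z\nsim x_2]\bigr)\\
&\quad\wedge\bigl(\far(y)\Rightarrow[z\sim x_1\wedge z\sim x_2\wedge\neg\omega_2(y,u,z)]\bigr)\Bigr],\\
\phi_2={}&\exists x\forall y\exists z\forall u\exists v\,\Bigl[\far(y)\Rightarrow\\
&\quad\bigl(\Cl(x,z,v)\wedge[\Cl(x,z,u)\Rightarrow v\sim u]\wedge\neg\omega_2(y,u,z)\bigr)\Bigr],\\
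\phi_3={}&\exists x\forall y\exists z_1\exists z_2\exists z_3\forall u\,\Bigl[\far(y)\Rightarrow\bigl(\Cl(x,z_1,z_2,z_3)\wedge\neg\omega_2(y,u,z_1)\bigr)\Bigr],\\
\phi_4={}&\exists x\forall y\exists z_1\exists z_2\forall u_1\forall u_2\,\Bigl[\far(y)\Rightarrow\\
&\quad\bigl(\Cl(x,z_1,z_2)\wedge\neg\omega_3(y,u_1,u_2,z_1)\wedge\neg\omega_3(y,u_1,u_2,z_2)\bigr)\Bigr].
\end{align*}
None of them uses equality.

\begin{lemma}
Let $k$ be a positive multiple of $3$. Then $\frac12+\frac1{2k}$ belongs to $S(\phi_1)$, $S(\phi_2)$ and $S(\phi_3)$, and $\frac23+\frac1{3k}$ belongs to $S(\phi_4)$.
\end{lemma}

\begin{proof}
Fix one of the sentences and the corresponding value of $\alpha$. Set $\ell=2$ for $\phi_1,\phi_2,\phi_3$, and $\ell=3$ for $\phi_4$. Then
$$
\delta:=\ell\alpha-(\ell-1)=1/k.
$$
Set $K=3k$. Given the roots, we define a {\it target} to be
\begin{itemize}
\item for $\phi_1$, a set $\{z\}$, where $z$ is a common neighbor of $x_1$ and $x_2$;
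\item for $\phi_2$ and $\phi_3$, a set $\{z\}$, where $z\neq x$ lies in a $K_4$ together with $x$;
\item for $\phi_4$, a set $\{z_1,z_2\}$ that forms a triangle with $x$.
\end{itemize}
A far vertex $y$ {\it reaches} a target if there is a walk $y,u_1,\ldots,u_{\ell-1},z$ in which $z$ belongs to the target and all $u_i$ are far. Roots that witness the sentence have the following property:
\begin{equation}
\text{no far vertex reaches all targets.}
\label{unreached}
\end{equation}
This is immediate for $\phi_1,\phi_3,\phi_4$. In $\phi_2$, the vertex $z$ chosen for a far $y$ lies in a triangle $x,z,v$. Taking this $v$ as $u$, we see that $x$ and $z$ lie in a $K_4$, so $\{z\}$ is a target.

\medskip
{\bf The probability does not tend to $1$.} By Lemmas~\ref{typical} and~\ref{closed_copy}, with probability bounded away from $0$ the graph $G=G(n,n^{-\alpha})$ is $(\alpha,0,K)$-typical and has no subgraph $F$ with $1\leq v(F)\leq K$ and $f(F)\leq0$. Suppose that such a graph satisfies the sentence, and fix witnessing roots.

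First, assume that there are at least $k$ targets. We find a forbidden subgraph $F$.

For $\phi_1$, take $k$ common neighbors of $x_1,x_2$. For each of them, choose a neighbor that is adjacent to $x_1$ and not to $x_2$; in particular, $x_1\neq x_2$. The $j\leq k$ chosen vertices are not common neighbors of the roots. They are not roots either, because $x_1\nsim x_2$. Together with the roots, we get a subgraph with
$$
f(F)\leq2+k+j-\alpha(3k+j)\leq2+2k-4k\alpha=2(1-k\delta)=0.
$$

For $\phi_2$ and $\phi_3$, take copies of $K_4$ containing $x$, one at a time, until they cover $j\geq k$ vertices other than $x$. Then $j\leq k+2$. Each of these $j$ vertices is adjacent to $x$ and to at least two of the others. So $f(F)\leq1+j-2j\alpha=1-j\delta\leq0$.

For $\phi_4$, take $k$ targets. They cover $j\leq2k$ vertices, and together with $x$ they give $f(F)\leq1+j-\alpha(j+k)\leq1-k\delta=0$.

So there are fewer than $k$ targets. Choose a vertex in each of them, and let $A$ consist of the chosen vertices and the roots. Extend $G|_A$ by a new vertex $y$ and by internally disjoint paths of length $\ell$, with new inner vertices, from $y$ to all chosen vertices. Let $B$ be a non-empty set of new vertices. If $y\in B$, then $y$ contributes $1$ to $f(B/A)$. A path contributes $-\delta$ if $y$ and all its inner vertices are in $B$. Otherwise, if $i$ of its inner vertices are in $B$, then at most $i$ of its edges are counted, and it contributes at least $i(1-\alpha)$. As $(k-1)\delta<1$, the extension is safe. By G2 it has an induced copy in $G$, which contradicts~(\ref{unreached}).

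\medskip
{\bf The probability does not tend to $0$.} Let $M$ consist of an independent set $R$ of distinct roots and of the following disjoint {\it pages}:
\begin{itemize}
\item for $\phi_1$, $k$ edges $zw$, with $z$ joined to $x_1,x_2$ and $w$ joined to $x_1$;
\item for $\phi_2$ and $\phi_3$, $k/3$ triangles, with all vertices joined to $x$;
\item for $\phi_4$, $k$ edges, with both ends joined to $x$.
\end{itemize}
A page $\Pi$ has $f(\Pi/R)=-2\delta$, $-3\delta$ and $-\delta$ respectively, so $f(M)=0$. Note that $\alpha\leq2/3$ in the first two cases. For $S\subsetneq\Pi$ we have $f(S/R)\geq0$, except for $S=\{z\}$ in the first case, where $f(S/R)=-\delta$. For $S\subseteq\Pi$ and $R'\subsetneq R$ we have $e(S/R')\leq|S|$, except for $S=\Pi$, $R'=\{x_1\}$ in the first case, where $f(S/R')=2-3\alpha\geq0$. Hence all subgraphs of $M$ have $f\geq0$. By Lemma~\ref{closed_copy}, it suffices to prove the sentence in a graph $G$ in which $M$ is an induced subgraph and $V(M)$ is $K$-closed.

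The graph $M$ contains $k$ disjoint targets. Suppose that a far vertex $y$ reaches all of them. Choose one walk $y,u_1,\ldots,u_{\ell-1},z$ for each target, and let $U$ consist of $y$ and the vertices $u_i$ of all these walks. A vertex of $U$ has a far neighbor, so it is not a root. It is far itself, so it is not in a page. Thus $U$ is disjoint from $V(M)$. The graph $G|_U$ is connected, $|U|\leq1+(\ell-1)k$, and there are at least $k$ edges between $U$ and $V(M)$. Therefore,
$$
f(U/V(M))\leq|U|-\alpha(|U|-1+k)\leq1+(\ell-1)k(1-\alpha)-k\alpha=1-k\delta=0,
$$
a contradiction. So every far vertex fails to reach some target in $M$. This proves $\phi_3$ and $\phi_4$.

It remains to check the other conditions in $\phi_1$ and $\phi_2$. As $\alpha>1/2$, no vertex outside $M$ has two neighbors in $M$. For $\phi_1$, each common neighbor of the roots is therefore the vertex $z$ of a page $zw$, and $w$ is the required neighbor. For $\phi_2$, if $z$ is in a page, then the common neighbors of $x$ and $z$ are exactly the two other vertices of this page. Given $u$, take as $v$ one of these two that differs from $u$.
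\end{proof}

\subsection{Finiteness for the remaining prefixes}
\label{finite}

Let $Q$ contain none of the words~(\ref{four_words}) and none of their duals. Negating the sentences if necessary, we may assume that $Q$ begins with $\exists$. Since $Q$ avoids $\exists\forall\exists\forall\exists$, it has at most four blocks of equal letters. If it has at most three blocks, then all sentences in $\F(Q)$ have finite spectra by~(\ref{ends}) and Lemmas~\ref{normal}(a) and~\ref{four_blocks} with $c=0$.

Otherwise $Q=\exists^k\forall^a\exists^b\forall^c$ with $k,a,b,c\geq1$. The three other words force $k=1$, $b\leq2$, and $c=1$ if $b=2$. So the next lemma completes the proof of Theorem~\ref{classification}.

\begin{lemma}
For all $a$ and $c$, every sentence in $\F(\exists\forall^a\exists\forall^c)$ and every sentence in $\F(\exists\forall^a\exists\exists\forall)$ has a finite spectrum.
\end{lemma}

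\begin{proof}
By Lemma~\ref{normal}, it suffices to consider $\phi=\exists x\forall\y\,\sigma(x,\y)$ in the following two cases.

In the first case, $\sigma$ is a positive combination of formulas~(\ref{form_one}). Let $t\geq1$ bound the lengths of their tuples $\bu$, and set $\gamma=1$.

In the second case, $\sigma$ is a positive combination of formulas~(\ref{form_two}). Repeating conjuncts, we may assume that they all have the same $k$. Set $t=k+1$ and $\gamma=\frac{k+1}{2k+1}$. Since $\gamma>1/2$, the interval $[\gamma,1)$ is disjoint from $\QQ_1$. By Lemmas~\ref{normal}(a) and~\ref{four_blocks} with $c=1$, the set $S(\phi)\cap[\gamma,1)$ is finite.

In both cases, by~(\ref{ends}), it remains to show that each $t$-interval contains at most one point of $S(\phi)\cap(0,\gamma)$. Suppose that $\alpha<\beta$ are two such points in one $t$-interval. Set
$$
K=\lambda(\beta,t)(|\y|+1)+\lambda(\alpha,t)+2t.
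$$
As $\beta\in S(\phi)$, some $(\beta,t,K)$-typical graph $H$ satisfies $\neg\phi$. Let $x'$ be the vertex of $H$ given by G1. There is a tuple $\y'$ with $H\models\neg\sigma(x',\y')$. Let $A'$ be a $t$-closed set containing $x'$ and $\y'$, with $|A'|\leq\lambda(\beta,t)(|\y|+1)$. Every non-empty $B\subseteq A'\setminus\{x'\}$ satisfies $f_\beta(B/\{x'\})\geq0$, and hence $f_\alpha(B/\{x'\})>0$. So $H|_{A'}$ is safe over $\{x'\}$ with respect to $\alpha$.

Now let $G$ be any $(\alpha,t,K)$-typical graph, and let $x$ be any of its vertices. Take a $t$-closed set $Y\ni x$ with $|Y|\leq\lambda(\alpha,t)$. Form the disjoint union of $G|_Y$ and $H|_{A'}$, and identify $x$ with $x'$. The resulting graph is safe over $Y$ with respect to $\alpha$. By G2, there are a set $A\subseteq V(G)$ and an isomorphism $\pi:G|_A\to H|_{A'}$ such that $\pi x=x'$, $A\cap Y=\{x\}$, the set $A\cup Y$ is $t$-closed, and there are no edges between $Y\setminus\{x\}$ and $A\setminus\{x\}$. In particular, $A$ is $t$-closed away from $x$.

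By Lemma~\ref{pendant}, $G\models\sigma(x,\pi^{-1}\y')$ would imply $H\models\sigma(x',\y')$. Hence $G\models\neg\sigma(x,\pi^{-1}\y')$. As $x$ was arbitrary, $G\models\neg\phi$. So $\phi$ is a.a.s. false in $G(n,n^{-\alpha})$, which contradicts $\alpha\in S(\phi)$.
\end{proof}

Finally, for non-prenex sentences it matters that all chains of nested quantifiers are subsequences of one word $Q$. Indeed, $\phi_3$ is equivalent to
$$
\exists x\forall y\,\Bigl[(y\sim x)\vee\exists z\,\bigl([\exists v\exists w\,\Cl(x,z,v,w)]\wedge[\forall u\,\neg\omega_2(y,u,z)]\bigr)\Bigr].
$$
The maximal chains of this sentence are $\exists\forall\exists\exists\exists$ and $\exists\forall\exists\forall$. By Theorem~\ref{classification}, neither word alone admits an infinite spectrum.

\end{document}
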